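# Convergence of the formal CR reflection mapping: a proof by curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formal CR mapping between real analytic generic submanifolds may diverge, even if it is invertible and its source is minimal. J. Merker proved that the associated reflection mapping nevertheless converges when the source is minimal and the mapping is CR-transversal, with no nondegeneracy assumption on the target. We give a short proof of this theorem in its full generality. The argument runs along holomorphic curves, where the Nullstellensatz and the curve selection lemma replace Artin's approximation theorem. It ends with the classical fact that a formal series converges if it converges on every line.

**Contents.** §1. Introduction. §2. Preliminary: formal series, curves and lines. §3. Convergence of the formal CR reflection mapping. §4. Proofs of the applications. References.

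## §1. Introduction

**1.1. Formal CR mappings.** Let $M\subset\mathbb C^n$ and $M'\subset\mathbb C^{n'}$ be real analytic generic submanifolds through the origin, of codimensions $d,d'\ge1$ and CR dimensions $m=n-d\ge1$, $m'=n'-d'\ge1$. For a power series $\varphi$, we denote by $\bar\varphi$ the series with conjugate coefficients.

Choose coordinates $t=(z,w)\in\mathbb C^m\times\mathbb C^d$, with complexified conjugates $\tau=(\zeta,\xi)$, in which the complexification $\mathcal M$ of $M$ is a graph $\xi=\Theta(\zeta,t)$. Since $M$ is real, $\mathcal M$ is also the graph $w=\bar\Theta(z,\tau)$. We use the same notation, with primes, for $M'$. Both systems of equations generate the ideal of $\mathcal M'$, so there is an invertible matrix $A$ of convergent series with

$$\xi'-\Theta'(\zeta',t')=A(t',\tau')\,\big[w'-\bar\Theta'(z',\tau')\big].\tag{1.2}$$

A *formal CR mapping* from $M$ to $M'$ is a series $h=(f,g)\in\mathbb C[[t]]^{m'}\times\mathbb C[[t]]^{d'}$, with $h(0)=0$, that satisfies the equivalent identities

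$$\bar g(\tau)=\Theta'\big(\bar f(\tau),h(t)\big),\qquad g(t)=\bar\Theta'\big(f(t),\bar h(\tau)\big)\qquad\text{for }(t,\tau)\in\mathcal M.\tag{1.3}$$

This means that they hold in $\mathbb C[[\zeta,t]]^{d'}$ after the substitution $\xi=\Theta(\zeta,t)$. We call $h$ a *formal equivalence* if moreover $m=m'$, $d=d'$ and $dh(0)$ is invertible.

**1.4. Minimality.** The iterated Segre mappings $v_j:(\mathbb C^{mj},0)\to(\mathbb C^n,0)$ are defined by $v_0=0$ and

$$v_j(x_1,\dots,x_j)=\Big(x_j,\ \bar\Theta\big(x_j,\bar v_{j-1}(x_1,\dots,x_{j-1})\big)\Big).\tag{1.5}$$

Thus $(v_j,\bar v_{j-1})$ takes values in $\mathcal M$. If $M$ is minimal at $0$, then there is an integer $k$ such that

$$v_k(U)\text{ contains a neighbourhood of }0\text{ in }\mathbb C^n,\text{ for every neighbourhood }U\text{ of }0.\tag{1.6}$$

For minimality in the sense of Tumanov, this is the criterion of Baouendi, Ebenfelt and Rothschild [BER96], [BER99, Ch. X]. In [Me05, §1.3] it is contained in the definition of minimality, which asks the same of a Segre chain $\underline\Gamma_j(z_1,\dots,z_j)$ with values in $\mathcal M$. Indeed, in the variables $x_i=z_i+z_{i-2}+\cdots$, that chain is $(v_j,\bar v_{j-1})$ for even $j$ and $(v_{j-1},\bar v_j)$ for odd $j$, and the projection of $\mathcal M$ to the $t$-space is open.

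**1.7. Main result.** The mapping $h$ is *CR-transversal* if no nonzero series $\Psi\in\mathbb C[[z']]$ satisfies $\Psi\big(f(z,\bar\Theta(z,0))\big)=0$. The following is Théorème 1.23 of [Me05].

**Theorem 1.8** (Merker). *Let $h$ be a formal CR mapping from $M$ to $M'$. If $M$ is minimal at $0$ and $h$ is CR-transversal, then, in any coordinates as in §1.1, the reflection mapping*
$$\mathcal R'_h(\tau',t)=\xi'-\Theta'\big(\zeta',h(t)\big)$$
*is convergent.*

**1.9. Earlier work.** The convergence of formal equivalences between Levi nondegenerate hypersurfaces goes back to Chern and Moser [CM74]. Baouendi, Ebenfelt and Rothschild [BER00] treated minimal sources and essentially finite targets.

For arbitrary targets, Mir [Mi00] proved Theorem 1.8 for equivalences of hypersurfaces, and Merker [Me00] considered equivalences in any codimension. Baouendi, Mir and Rothschild [BMR02, Theorem 2.6] proved it when $z\mapsto f(z,\bar\Theta(z,0))$ has generic rank $m'$, a condition that implies CR-transversality. The statement above is due to Merker, whose proof fills Section 7 of [Me05].

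Later, Sunyé [Su09] gave a simpler proof of the convergence of $h$ itself when $M'$ is holomorphically nondegenerate and $h$ has nonzero Jacobian. That paper obtains the convergence of the reflection mapping for hypersurfaces. See [Mi14] and [LM19] for surveys.

All these proofs for degenerate targets use Artin's approximation theorem [Ar68]. The proofs of Theorem 1.8 and its special cases in [Mi00], [Me05] and [Su09] expand the reflection mapping in $\zeta'$, differentiate the reflection identities repeatedly, and recover Cauchy estimates by a separate argument.

**1.10. The method.** We keep three ideas from this literature.

1. Convergence is propagated, together with all derivatives, from one Segre set to the next [BER00], [Mi00], [BMR02], [Me05].
2. At each step, the Taylor coefficients of (1.3) along a Segre variety form an analytic system, and a formal solution is replaced by a convergent one [Mi00, Lemma 6.1], [Me05, §7.65].
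3. One finds this solution from one of the identities (1.3) and exploits it through the other. This is Merker's use of conjugate reflection identities [Me00], [Me05, §1.25]; see also [BMR02]. It is completed by a uniqueness principle, and our Lemma 3.5 is a variant of [Me05, Lemmes 7.36 and 7.130].

What is new here, as far as we know, is to carry out the propagation along *curves, up to ramification*. With one parameter, a formal solution yields a convergent Puiseux solution by the Nullstellensatz alone, together with curve selection. Curve selection also shows that every line through $0$ is reached by a chain of curves. Hence we need neither Artin's theorem nor a theorem that descends convergence through $v_k$.

We also handle all derivatives of order less than $N$ at once, by computing modulo the $N$-th power of an ideal, and we never expand in $\zeta'$. This removes the differentiated reflection identities, the induction on the order of jets and the separate Cauchy estimates. The whole proof is in §§2 and 3.

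**1.11. Applications.** For completeness, §4 recovers the two principal consequences of Theorem 1.8, found in [Me05] and, under the rank condition above, in [BMR02]. Write $\Theta'_j(\zeta',t')=\sum_\gamma\zeta'^{\,\gamma}\,\Theta'_{j,\gamma}(t')$. Recall that $M'$ is *holomorphically nondegenerate* if no nonzero germ at $0$ of a holomorphic vector field is tangent to it.

**Corollary 1.12.** *Under the hypotheses of Theorem 1.8, suppose that the matrix $\big(\partial\Theta'_{j,\gamma}/\partial t'_i\big)(h(t))$ has a nonzero $n'\times n'$ minor. Then $h$ converges. In particular, every formal equivalence from a minimal $M$ to a holomorphically nondegenerate $M'$ converges.*

**Corollary 1.13.** *Under the hypotheses of Theorem 1.8, $h$ can be approximated to any order by holomorphic mappings that send $M$ into $M'$. In particular, if $M$ is minimal and formally equivalent to $M'$, then it is biholomorphically equivalent to $M'$.*

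## §2. Preliminary: formal series, curves and lines

**2.1. Conventions.** Throughout, $\lambda$ is a single complex variable. A *curve* in $\mathbb C^p$ is an element of $\mathbb C\{\lambda\}^p$ without constant term. For an integer $q\ge1$, a formal series $\varphi(x,\lambda)$ converges if and only if $\varphi(x,\lambda^q)$ does, since the two series have the same coefficients.

**2.2. Ramified solutions.** We use two textbook facts about an ideal $I$ of convergent power series and its germ of zeros $Z$ (see [GR84], [Ło91]).

- *Nullstellensatz.* If a convergent series vanishes on $Z$, then some power of it lies in $I$.
- *Curve selection.* If a convergent series does not vanish identically on $Z$, then there is a curve in $Z$ on which it does not vanish identically.

**Lemma 2.3.** *Let $I\subset\mathbb C\{\lambda,y\}$ be an ideal, where $y\in\mathbb C^p$. Assume one of the following:*

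*(i) the germ of zeros of $I$ is not contained in $\{\lambda=0\}$;*

*(ii) there is $\hat y\in\mathbb C[[\lambda]]^p$, with $\hat y(0)=0$, such that $E(\lambda,\hat y(\lambda))=0$ for all $E\in I$.*

*Then there are an integer $q\geq1$ and a curve $y(\lambda)$ such that $E(\lambda^q,y(\lambda))=0$ for all $E\in I$.*

*Proof.* Under (ii), no power of $\lambda$ lies in $I$, so (i) holds by the Nullstellensatz. Under (i), select a curve in the germ of zeros whose first component is not identically zero. A change of parameter turns this component into $\lambda^q$. ∎

**2.4. Convergence on lines.** The next lemma is classical (Zorn [Zo47]; see also Lelong [Le51]). We recall its proof.

**Lemma 2.5.** *Let $\varphi\in\mathbb C[[x]]$, where $x\in\mathbb C^p$. If $\varphi(\lambda e)$ converges for every $e$ in a nonempty open subset of $\mathbb C^p$, then $\varphi$ converges.*

*Proof.* Let $\varphi=\sum\varphi_j$ be the expansion in homogeneous polynomials. The closed sets $\{e:|\varphi_j(e)|\le C^j\text{ for all }j\ge1\}$, for $C=1,2,\dots$, cover the open set. By Baire's theorem, one of them contains a polydisc $|e-e_0|\le r$. For $|e|\le r$, the number $\varphi_j(e)$ is the coefficient of $\mu^j$ in the polynomial $\varphi_j(e_0+\mu e)$, which is bounded by $C^j$ for $|\mu|\le1$. Hence $|\varphi_j(e)|\le C^j$, and $\sum\varphi_j(x)$ converges uniformly for $|x|\le r/(2C)$. ∎

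## §3. Convergence of the formal CR reflection mapping

**3.1. Statement of the main proposition.** Let $h$ be CR-transversal, and put
$$R(\zeta',t)=\Theta'\big(\zeta',h(t)\big).$$
We must prove that $R$ converges. Call a curve $a$ in $\mathbb C^n$ *good* if

$$(\partial_t^\alpha R)\big(\zeta',a(\lambda)\big)\in\mathbb C\{\zeta',\lambda\}^{d'}\qquad\text{for all }\alpha\in\mathbb N^n.\tag{3.2}$$

The zero curve is good. Indeed, by the chain rule, $(\partial_t^\alpha R)(\zeta',0)$ is a finite linear combination of the convergent series $(\partial_{t'}^\delta\Theta')(\zeta',0)$.

**Proposition 3.3.** *Let $a$ and $b$ be curves in $\mathbb C^n$ with $(b(\lambda),\bar a(\lambda))\in\mathcal M$. If $a$ is good, then $b$ is good.*

**3.4. Uniqueness principle.** Let $s\in\mathbb C^n$ and $u\in\mathbb C^m$ be new variables. Fix $N\ge1$. In this section, $\equiv$ denotes congruence of formal series modulo the ideal $(s_1,\dots,s_n)^N$. The next lemma is the only place where CR-transversality is used.

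**Lemma 3.5.** *Let $\phi\in\mathbb C[[\lambda,s,u]]^{m'}$ satisfy $\phi(0,0,u)=\bar f(u,\Theta(u,0))$, and let $D\in\mathbb C[[\zeta',\lambda,s]]$. If $D(\phi,\lambda,s)\equiv0$, then $D\equiv0$.*

*Proof.* Write $D=\sum D_{j,\alpha}(\zeta')\lambda^js^\alpha$. If $D\not\equiv0$, choose $D_{j,\alpha}\ne0$ with $|\alpha|<N$ and with $j+|\alpha|$ minimal. The terms of $D$ that correspond to proper divisors of $\lambda^js^\alpha$ are then zero. So the coefficient of $\lambda^js^\alpha$ in $D(\phi,\lambda,s)$ is $D_{j,\alpha}\big(\bar f(u,\Theta(u,0))\big)$. This series is nonzero by CR-transversality, after conjugation, which is a contradiction. ∎

**3.6. Proof of Proposition 3.3.**

*Step 1: thickening the curves.* Let $c(\lambda)$ consist of the first $m$ components of $\bar a(\lambda)$, and put

$$T(\lambda,s,u)=\Big(c(\lambda)+u,\ \Theta\big(c(\lambda)+u,\ b(\lambda)+s\big)\Big).\tag{3.7}$$

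This mapping is convergent, and
$$\big(b(\lambda)+s,\,T\big)\in\mathcal M,\qquad T(\lambda,0,0)=\bar a(\lambda),\qquad T(0,0,u)=(u,\Theta(u,0)).$$
Define $P(z',\lambda,s,u)=\bar\Theta'\big(z',\bar h(T)\big)=\bar R(z',T)$. By Taylor's formula,
$$P=\sum_\alpha\frac1{\alpha!}\,(\partial_\tau^\alpha\bar R)\big(z',\bar a(\lambda)\big)\,\big(T-\bar a(\lambda)\big)^\alpha .$$
The components of $T-\bar a$ lie in the ideal $(s,u)$, so only finitely many terms contribute to each monomial in $(s,u)$. Since $a$ is good, it follows that

$$P\in\mathbb C\{z',\lambda\}[[s,u]]^{d'}.\tag{3.8}$$

*Step 2: a convergent substitute for $h(b(\lambda)+s)$.* Write $h(t)=\sum h_\alpha t^\alpha$. Introduce finitely many unknowns $y=(y_\alpha)_{|\alpha|<N}$, with $y_\alpha\in\mathbb C^{n'}$, and the polynomial mapping
$$Y(y,s)=\big(F(y,s),G(y,s)\big)=\sum_{|\alpha|<N}(h_\alpha+y_\alpha)\,s^\alpha\ \in\ \mathbb C^{m'}\times\mathbb C^{d'}.$$
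It vanishes at $(y,s)=0$, because $h_0=0$. Consider the congruence

$$G(y,s)-P\big(F(y,s),\lambda,s,u\big)\equiv0.\tag{3.9}$$

It asks for the vanishing of the coefficients of $s^\alpha u^\beta$ on the left, for $|\alpha|<N$ and all $\beta\in\mathbb N^m$. By (3.8), these coefficients are convergent series in $(\lambda,y)$. Let $I\subset\mathbb C\{\lambda,y\}$ be the ideal generated by their components.

The series $\hat y_\alpha(\lambda)=\frac1{\alpha!}(\partial^\alpha h)(b(\lambda))-h_\alpha$ have no constant term, and $Y(\hat y(\lambda),s)\equiv h(b(\lambda)+s)$. By the second identity in (1.3), taken at $(b(\lambda)+s,T)$, they solve (3.9). So Lemma 2.3(ii) applies to $I$, and gives an integer $q\geq 1$ and a curve $y(\lambda)$. Put
$$H(\lambda,s)=Y(y(\lambda),s),\qquad T_q=T(\lambda^q,s,u).$$
Then $H$ is *convergent*, $H(0,0)=0$, and (3.9) says that
$$w'-\bar\Theta'(z',\tau')\equiv0\qquad\text{at }(t',\tau')=\big(H,\bar h(T_q)\big).$$

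*Step 3: the conjugate equation.* By (1.2), $\xi'-\Theta'(\zeta',t')\equiv0$ at the same point. Comparing with the first identity in (1.3), taken at $(b(\lambda^q)+s,T_q)$, we obtain
$$\Theta'\big(\bar f(T_q),H(\lambda,s)\big)\equiv\bar g(T_q)=R\big(\bar f(T_q),\,b(\lambda^q)+s\big).$$
Apply Lemma 3.5, with $\phi=\bar f(T_q)$, to each component of $D=R(\zeta',b(\lambda^q)+s)-\Theta'(\zeta',H(\lambda,s))$. This gives

$$R\big(\zeta',b(\lambda^q)+s\big)\equiv\Theta'\big(\zeta',H(\lambda,s)\big).\tag{3.10}$$

The right side is convergent. Taking the coefficient of $s^\alpha$ for $|\alpha|<N$, we see that $(\partial^\alpha_tR)(\zeta',b(\lambda^q))$ converges. Hence so does $(\partial^\alpha_tR)(\zeta',b(\lambda))$. This conclusion no longer involves $q$, and $N$ is arbitrary, so $b$ is good. ∎

**3.11. Final proof.** We first show, by induction on $j$, that $v_j(x(\lambda))$ is good for every curve $x=(x_1,\dots,x_j)$ in $\mathbb C^{mj}$. For $j=0$ this is the zero curve. For $j\geq1$, apply Proposition 3.3 to
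$$a=v_{j-1}(\bar x_1,\dots,\bar x_{j-1}),\qquad b=v_j(x_1,\dots,x_j),$$
which satisfy $(b,\bar a)\in\mathcal M$ by (1.5).

Now let $M$ be minimal, let $k$ be as in (1.6), and let $e\in\mathbb C^n$. By (1.6), the equation $v_k(x)=\lambda e$ has solutions $(\lambda,x)$ arbitrarily close to $0$ with $\lambda\ne0$. Lemma 2.3(i) gives an integer $q\geq1$ and a curve $x(\lambda)$ with
$$v_k(x(\lambda))=\lambda^qe.$$
So the curve $\lambda^qe$ is good. In particular $R(\zeta',\lambda^qe)$ converges, and hence so does $R(\zeta',\lambda e)$.

Therefore $R(\lambda e',\lambda e)$ converges for every $(e',e)\in\mathbb C^{m'}\times\mathbb C^n$. By Lemma 2.5, $R$ converges. Theorem 1.8 is proved. ∎

## §4. Proofs of the applications

**4.1. Formal equivalences.** A formal equivalence is CR-transversal. To see this, put $\psi(z)=f(z,\bar\Theta(z,0))$. Setting $\tau=0$ in (1.3) gives
$$h(z,\bar\Theta(z,0))=\big(\psi(z),\bar\Theta'(\psi(z),0)\big).$$
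The left side has rank $m=m'$ at $0$, so $\psi$ is invertible.

**4.2. Proof of Corollary 1.12.** Let $\Phi(t')$ consist of the $n'$ series $\Theta'_{j,\gamma}$ that occur in the nonzero minor $\Delta(t)$, and let $\nu$ be the order of $\Delta$. By Theorem 1.8, $\Phi\circ h$ converges. For $e$ in a nonempty open set, $\Delta(\lambda e)$ has order exactly $\nu$. By Lemma 2.5, it suffices to prove that $\eta(\lambda)=h(\lambda e)$ converges for such $e$.

Let $p$ be the Taylor polynomial of $\eta$ of degree $\nu$. The analytic equation $\Phi(p(\lambda)+\lambda^\nu y)=(\Phi\circ h)(\lambda e)$ has the formal solution $(\eta-p)/\lambda^\nu$, which has no constant term. Lemma 2.3 gives $q$ and a curve $\tilde\eta$ such that $\Phi(\tilde\eta(\lambda))=\Phi(\eta(\lambda^q))$, and such that $\tilde\eta(\lambda)$ agrees with $\eta(\lambda^q)$ modulo $\lambda^{q\nu+1}$.

Write $\Phi(t')-\Phi(t'')=B(t',t'')(t'-t'')$, where $B(t',t')$ is the Jacobian matrix of $\Phi$. Then $\det B(\tilde\eta(\lambda),\eta(\lambda^q))$ agrees with $\Delta(\lambda^qe)$ modulo $\lambda^{q\nu+1}$, so it is nonzero. Hence $\eta(\lambda^q)=\tilde\eta(\lambda)$, and $\eta$ converges.

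For the last assertion, suppose that all $n'\times n'$ minors of $(\partial\Theta'_{j,\gamma}/\partial t'_i)(t')$ vanish. Linear algebra over the fraction field of $\mathbb C\{t'\}$ gives a nonzero holomorphic vector field that annihilates every $\Theta'_{j,\gamma}$. Such a field is tangent to $M'$. So if $M'$ is holomorphically nondegenerate, some minor is nonzero, and it remains nonzero after composition with an invertible $h$. ∎

**4.3. Existence of holomorphic mappings.** Only Corollary 1.13 uses Artin's theorem [Ar68]. It states that a formal solution, without constant term, of a system of convergent equations can be approximated to any order by convergent solutions. By noetherianity, the system may be infinite.

By Theorem 1.8, the equations $\Theta'_{j,\gamma}(t')=\Theta'_{j,\gamma}(h(t))$ are convergent in $(t,t')$, and $t'=h(t)$ solves them. So there is a convergent $H=(F,G)$, agreeing with $h$ to any prescribed order, such that $\Theta'(\zeta',H(t))=\Theta'(\zeta',h(t))$.

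On $\mathcal M$ we then have $\bar g(\tau)=\Theta'(\bar f(\tau),H(t))$. By (1.2) and conjugation,
$$G(t)=\bar\Theta'\big(F(t),\bar h(\tau)\big)=\bar\Theta'\big(F(t),\bar H(\tau)\big)\qquad\text{on }\mathcal M.$$
Thus $H$ sends $M$ into $M'$. If $h$ is a formal equivalence and $H$ agrees with it to first order, then $H$ is a biholomorphic equivalence. This proves Corollary 1.13. ∎
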